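\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\St}{S_{\rm total}}
\newcommand{\bS}{\hat{\mathbf S}}
\newcommand{\bsig}{\hat{\boldsymbol\sigma}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Heisenberg Antiferromagnets on Complex Networks: How Large the Total Spin Can Be}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take qubits on the nodes of an arbitrary network, with a unit antiferromagnetic Heisenberg coupling on every bond. Which values can the ground-state total spin take, given the degrees and the level of frustration? We answer this question exactly in the limit of large degree. The magnetization, as a fraction of saturation, fills the interval $[0,1-2h]$, where $h$ is the fraction of best-connected nodes needed to hold a share $\max\{\phi,(1-\phi)/2\}$ of all bond ends, and $\phi$ is the frustration per bond. At every size and degree, we prove that a network can approach saturation only through disassortative hubs. Heterogeneity, however, is not needed for a macroscopic moment, contrary to what simulations had suggested. For each $k\ge3$ we give connected $k$-regular graphs whose total spin is extensive and exactly known. As $k$ grows, the largest magnetization of a $k$-regular graph tends to one third of saturation.
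\end{abstract}

\maketitle

A central aim of network science is to predict collective behavior from a few structural features, such as the degree distribution and the correlations between neighbors \cite{Newman,Dorogovtsev}. Quantum simulators with programmable couplings \cite{Monroe} raise the same problem for interacting qubits. One of its simplest versions is to find the ground-state total spin $\St$ of the spin-$\frac12$ antiferromagnet
\begin{equation}
\hat H=\sum_{\av{i,j}}\bS_i\cdot\bS_j
\end{equation}
from the graph alone. On a connected bipartite graph with sublattice sizes $N_A$ and $N_B$, the Lieb--Mattis theorem gives a unique ground multiplet with $\St=|N_A-N_B|/2$ \cite{LM}.

Odd loops destroy the sign structure behind this theorem, and exact results then rely on special geometries. Examples are diamond chains with conserved composite spins \cite{Takano}, Hubbard models with eigenstates that survive frustrating bonds \cite{Mendez}, and complete multipartite graphs \cite{Olander}. Residual moments have also been found numerically in small three-coordinated fullerenes \cite{Konstantinidis}. For general graphs, the mapping to token graphs bounds and orders the energies of the magnetization sectors \cite{Bakshi,Shamim}, but these results do not locate $\St$.

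The broadest picture comes from Gopalakrishnan and Dutta \cite{GD}, who diagonalized tens of thousands of networks with $30$ sites. They concluded that a nonzero $\St$ requires a spread of degrees, that large values come from hubs linked to low-degree nodes, and that frustration matters little. These findings describe ensemble trends. They leave open which statements hold for every network, and how far $\St$ can be tuned with a given set of degrees.

Here we determine that range. We prove an upper bound on $\St$ for all graphs and show that, at large degree, every value below it occurs. The role of hubs becomes a theorem, valid at any degree. The other two conclusions do not extend to all networks: regular graphs can carry an extensive spin, and frustration controls how large it can be. All results are analytical, with the longer proofs in the End Matter and the Supplemental Material (SM).

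\textit{Range of the total spin}---We consider simple graphs with $N$ nodes, $N_e$ bonds, and degrees $k_i\ge1$. The number of bond ends is $K=2N_e=N\bar k$. Let $E_0$ be the ground energy and $m=2\St/N$ the magnetization. If several multiplets have energy $E_0$, our statements apply to each of them.

The degrees enter through
\begin{equation}
h(u)=\min\Big\{\frac1N\sum_i x_i:\ x_i\in[0,1],\ \sum_i k_ix_i\ge uK\Big\}.
\label{eq:h}
\end{equation}
This is the fraction of nodes, taken in order of decreasing degree, that holds a share $u$ of the bond ends. A regular graph has $h(u)=u$, and hubs make $h$ small. We measure frustration by the energy per bond above that of a perfect N\'eel configuration,
\begin{equation}
\phi=\max\Big\{0,\ \frac12+\frac{2E_0}{N_e}\Big\}\in\Big[0,\frac12\Big].
\end{equation}
Let $f$ be the frustration index per bond, i.e., the smallest fraction of bonds whose removal leaves a bipartite graph. Using a maximum cut as a trial state gives $\phi\le f$. The upper edge of the range turns out to be
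\begin{equation}
m_*(\phi)=1-2h\Big(\max\Big\{\phi,\frac{1-\phi}{2}\Big\}\Big).
\label{eq:mstar}
\end{equation}
Our main result has two parts.

(I) \emph{Every graph satisfies}
\begin{align}
m&\le m_*(\phi)+6\,\bar k^{-1/6},\label{eq:main}\\
m&\le 1-2h\big(\max\{\phi,\tfrac14\}\big).\label{eq:alldeg}
\end{align}

(II) \emph{Take any sequence of degree lists with even sum, $\bar k\to\infty$, and $c\bar k\le k_i\le N^{1/5}$ for a constant $c>0$. Choose any $\phi_0\in[0,\frac12]$ and, for each list, any $m_0\in[0,m_*(\phi_0)]$. Then there are connected graphs with exactly these degrees for which $\phi\to\phi_0$, $f\to\phi_0$, and $m-m_0\to0$.}

Thus the attainable magnetizations at large degree fill $[0,m_*(\phi)]$. The maximum over all wirings is $1-2h(1/3)$, reached at $\phi=1/3$. Since $\phi\le f$ and $m_*$ increases on $[0,1/3]$, the range at a given frustration index $f\le1/3$ is likewise $[0,m_*(f)]$.

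To prove (I), take a ground state with $S^z_{\rm total}=\St$, and let $q_i=\frac12-\av{\hat S_i^z}$ be the probability that spin $i$ points down. In terms of the degree-weighted polarization $\mu=(2/K)\sum_ik_i\av{\hat S^z_i}$,
\begin{equation}
\sum_iq_i=\frac{1-m}{2}N,\qquad \sum_ik_iq_i=\frac{1-\mu}{2}K.
\label{eq:sums}
\end{equation}
Setting $x_i=q_i$ in Eq.~\eqref{eq:h} gives $m\le1-2h[(1-\mu)/2]$. Below we establish
\begin{equation}
\mu\le\tfrac12,\qquad \mu\le1-2\phi,\qquad \mu\le\phi+3\bar k^{-1/6}.
\label{eq:mu}
\end{equation}
The first two inequalities give Eq.~\eqref{eq:alldeg}. The last two give Eq.~\eqref{eq:main}, because $h$ has slope at most $2$ for $u\le\frac12$. Indeed, its slope is $\bar k/k'$, where $k'$ is the degree of the node being added. The nodes not yet fully added have degrees at most $k'$ and hold at least $K/2$ bond ends, so $k'\ge\bar k/2$.

\textit{Necessity of hubs}---Flipping a single spin cannot lower the energy of a ground state. We show in the End Matter that this forces
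\begin{equation}
q_i+2\bar q_i+\sqrt{q_i\bar q_i}\ \ge\ 1
\label{eq:local}
\end{equation}
at every node, where $\bar q_i$ is the mean of $q_j$ over the neighbors of $i$. In particular, $3q_i+5\bar q_i\ge2$. Multiplying by $k_i$ and using $\sum_ik_i\bar q_i=\sum_ik_iq_i$ gives $\sum_ik_iq_i\ge K/4$, which is the first inequality in Eq.~\eqref{eq:mu}.

Equation~\eqref{eq:local} also dictates the structure of a strongly polarized network. \emph{For any $0<\delta\le1/3$, there is a set $B$ of at most $(N/2-\St)/\delta^2$ nodes such that every other node sends at least a fraction $\frac12-\delta$ of its bonds to $B$.} To see this, take $B=\{i:q_i>\delta^2\}$, whose size is bounded by Eq.~\eqref{eq:sums}. If $i\notin B$ sends a fraction $\rho$ of its bonds to $B$, then $\bar q_i\le\rho+\delta^2$. Hence $1\le2\rho+3\delta^2+\delta\le2\rho+2\delta$.

Consequently, $m\to1$ is possible only if a vanishing fraction of the nodes receives, asymptotically, at least half the bonds of every other node. These are the disassortative hubs of Ref.~\cite{GD}. The fraction one half is optimal (End Matter).

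A broad degree distribution alone does not suffice. Define the degree mismatch across bonds as $D=N^{-1}\sum_{\av{i,j}}|k_i^{-1}-k_j^{-1}|$. Then $\sum_i(\bar q_i-q_i)=\sum_{\av{i,j}}(q_j-q_i)(k_i^{-1}-k_j^{-1})\le ND$. Summing $3q_i+5\bar q_i\ge2$ with equal weights gives
\begin{equation}
m\le\tfrac12+\tfrac54D .
\end{equation}
A network whose neighbors have nearly equal degrees is therefore limited to about half of saturation, however heterogeneous it is overall.

\textit{Role of frustration}---Replace the state of spin $i$ by $|{\downarrow}\rangle$, leaving the reduced state of the other spins unchanged. The energy cannot fall, so
\begin{equation}
-\frac12\sum_{j\sim i}\av{\hat S^z_j}\ \ge\ \sum_{j\sim i}\av{\bS_i\cdot\bS_j},
\end{equation}
where $j\sim i$ runs over neighbors. Summing over $i$ gives $\mu\le-4E_0/N_e$. Together with $\mu\le1$, this is the second inequality in Eq.~\eqref{eq:mu}: strong frustration suppresses $\mu$. The third inequality says that weak frustration suppresses it too. We prove it in SM Sec.~I by measuring a few spins and then tilting all spins away from the polarization axis.

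For regular graphs $m=\mu$ and
\begin{equation}
m_*(\phi)=\min\{\phi,\,1-2\phi\},
\end{equation}
so frustration alone sets the range. Random regular graphs of large degree $k$ lie at its strongly frustrated end. If $\lambda_{\min}$ is the lowest adjacency eigenvalue, then $E_0\ge\frac38N\lambda_{\min}$, and thus $m\le3|\lambda_{\min}|/k$. Friedman's theorem, $|\lambda_{\min}|\le2\sqrt{k-1}+o(1)$ \cite{Friedman}, gives $m\le6/\sqrt k$ with probability tending to one as $N\to\infty$.

Hubs weaken the dependence on $\phi$, because frustration only moves the argument of $h$ between $\frac13$ and $\frac12$. For a power law $p_k\propto k^{-\gamma}$ with $\gamma>2$, a diverging minimum degree, and a much larger cutoff, $h(u)\to u^{(\gamma-1)/(\gamma-2)}$. At $\gamma=3$, the edge $m_*$ rises from $1/2$ at $\phi=0$ to $7/9$ at $\phi=1/3$ and returns to $1/2$ at $\phi=1/2$. As $\gamma\to2$, it tends to $1$ for every $\phi$.

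\textit{Magnetization without heterogeneity}---An extensive spin on a regular graph does not require large degree. Define a block as a complete bipartite graph between $k$ \emph{outer} sites and $b=k+1-a$ \emph{core} sites. Among the outer sites, form $r$ disjoint cliques of size $a$. The remaining $\ell=k-ra$ outer sites are \emph{linkers}, each with $a-1$ bonds leaving the block. Every site then has degree $k$. We take $(r,a)=(1,2)$ for $k=3,4,5$, and $r=2$, $a=\lfloor(k-1)/2\rfloor$ for $k\ge6$.

In SM Sec.~II we join such blocks into arbitrarily large connected $k$-regular graphs. We prove that the ground multiplet is unique and has
\begin{equation}
m=\begin{cases}
1/10, & k=3,\\[2pt]
1/(k^2-1), & k=4,5,\\[2pt]
\dfrac{a(a-1)}{k^2-a(a-1)}, & k\ge6 .
\end{cases}
\label{eq:regular}
\end{equation}
For example, $k=4$ gives $N=30n$ and $\St=n$ for every $n\ge1$. At large $k$, Eq.~\eqref{eq:regular} reads $m=\frac13-O(1/k)$, while Eq.~\eqref{eq:mu} limits all $k$-regular graphs to $m\le\frac13+3k^{-1/6}$. These graphs are thus asymptotically optimal.

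In these graphs the clique bonds raise the degrees of the majority spins without changing the state. The ground multiplet is exactly that of the bipartite graph obtained by deleting those bonds, although they make up nearly a third of all bonds at large $k$.

\textit{Tuning across the range}---The same mechanism proves (II). We divide the nodes into two sides. Each node spends somewhat less than half of its bonds, or fewer, inside a clique on its own side, and sends the rest to random nodes on the other side. The random bonds polarize the cliques and lock the two sides antiparallel. The clique sizes then set the frustration, and the choice of sides sets $m$. Placing the best-connected nodes on the minority side reaches $m_*$. The proof is in SM Sec.~III.

\textit{Outlook}---Equation~\eqref{eq:mstar} tells a designer which magnetizations are available from a given set of large degrees, and the constructions show how to wire them. Small cases of Eq.~\eqref{eq:regular}, with $20$ sites at $k=3$ or $30$ sites at $k=4$, offer exact benchmarks for simulators.

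Several questions remain. (1) What is the sharp bound at small degree? The error term in Eq.~\eqref{eq:main} decays slowly, so Eq.~\eqref{eq:alldeg} is the useful bound there, and we do not claim that it is optimal. In particular, does $\St\le N/6$ hold for all regular graphs? A triangle attains this value. (2) Where in the allowed interval does a typical member of a given ensemble lie? (3) Is $\St=o(N)$ for random regular graphs at fixed $k$, as the data of Ref.~\cite{GD} suggest?

\onecolumngrid
\vspace{2em}
\begin{center}\textbf{End Matter}\end{center}

\textit{Stability against one spin flip}---In a ground state $|\psi\rangle$,
\begin{equation}
0\le\av{\hat S_i^+(\hat H-E_0)\hat S_i^-}=\av{\hat S_i^+[\hat H,\hat S_i^-]}.
\end{equation}
Let $\hat q_i=\hat S_i^-\hat S_i^+$ project onto spin down. We use $[\bS_i\cdot\bS_j,\hat S_i^-]=\hat S_i^z\hat S_j^--\hat S_i^-\hat S_j^z$, together with $\hat S_i^+\hat S_i^z=-\frac12\hat S_i^+$ and $\hat S_i^+\hat S_i^-=1-\hat q_i$. After multiplying by $2$, the inequality becomes
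\begin{equation}
0\le\sum_{j\sim i}\Big[-(1-q_i)+2\av{(1-\hat q_i)\hat q_j}-\av{\hat S_j^-\hat S_i^+}\Big].
\end{equation}
The middle term is at most $2q_j$. The last has modulus at most $\|\hat S_j^+\psi\|\,\|\hat S_i^+\psi\|=\sqrt{q_iq_j}$. Dividing by $k_i$ and using the concavity of the square root gives Eq.~\eqref{eq:local}.

\vspace{1em}
\textit{Hubs over an arbitrary periphery}---Take any graph $P$ with $N_P$ nodes, Laplacian $L$, and largest Laplacian eigenvalue $\Lambda$. Join all its nodes to $b$ mutually nonadjacent hubs, where $\Lambda<b\le N_P$. We show that $\St=N/2-b$ exactly. With $E_F$ the energy of the fully polarized periphery,
\begin{equation}
\hat H_P-E_F=-\frac12\sum_{i,j}L_{ij}\hat S_i^-\hat S_j^++\sum_{\av{i,j}}\hat q_i\hat q_j\ \ge\ -\frac\Lambda2\sum_i\hat q_i ,
\end{equation}
which is the usual saturation-field estimate \cite{Schnack}. The periphery spin $S_P=N_P/2-n$ and the hub spin $S_h\le b/2$ are conserved, and their coupling energy is at least $-S_h(S_P+1)$. Therefore
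\begin{equation}
E\ \ge\ E_F-\frac b2\Big(\frac{N_P}{2}+1\Big)+\frac n2(b-\Lambda).
\end{equation}
The lowest value is attained only for $n=0$, $S_h=b/2$, and $\St=S_P-S_h=N/2-b$.

Now let $P$ be a union of many cliques of size $b-1$, with $b\ge3$, so that $\Lambda=b-1$. Then $m\to1$ as $N\to\infty$. Any set of $o(N)$ nodes misses almost all cliques, and the nodes of those cliques send it at most a fraction $b/(2b-2)$ of their bonds. As $b$ is arbitrary, the fraction one half in the main text cannot be raised.

\clearpage
\begin{center}
\textbf{\large Supplemental Material}
\end{center}
\setcounter{secnumdepth}{3}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Bound at weak frustration}

We prove $\mu\le\phi+3\kappa$, where $\kappa=\bar k^{-1/6}$. Since $\mu\le\frac12$, we may assume $\kappa\le\frac14$.

\subsection{Classical spins}

For vectors $\mathbf v_i$ with $z$ components $z_i$, define
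\begin{equation}
e(\mathbf v)=\frac1K\sum_i\sum_{j\sim i}\mathbf v_i\cdot\mathbf v_j,\qquad z(\mathbf v)=\frac1K\sum_ik_iz_i .
\end{equation}
Suppose all $|\mathbf v_i|\le1$. The product state with these Bloch vectors has energy $N_e\,e(\mathbf v)/4\ge E_0$, and also $e(\mathbf v)\ge-1$. Hence
\begin{equation}
\epsilon(\mathbf v):=e(\mathbf v)+1-2\phi\ \ge\ 0 .
\label{eq:excess}
\end{equation}
We tilt the vectors to $\mathbf v_i'=\mathbf v_i+t\mathbf w_i$, where $t>0$ and $\mathbf w_i=z_i\mathbf v_i-\mathbf e_z$. Then
\begin{equation}
|\mathbf w_i|^2\le1-z_i^2\le1,\qquad |\mathbf v_i'|^2\le(1+tz_i)^2-2tz_i(1+tz_i)+t^2\le1+t^2 .
\end{equation}
Applying Eq.~\eqref{eq:excess} to $\mathbf v'/\sqrt{1+t^2}$ gives $e(\mathbf v')\ge-(1-2\phi)-t^2$. On the other hand,
\begin{equation}
\mathbf w_i\cdot\mathbf v_j=z_i(1+\mathbf v_i\cdot\mathbf v_j)-z_i-z_j\le1+\mathbf v_i\cdot\mathbf v_j-z_i-z_j ,
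\end{equation}
so $e(\mathbf v')\le e(\mathbf v)+2t[1+e(\mathbf v)-2z(\mathbf v)]+t^2$. Comparing the two estimates and using $1+e=2\phi+\epsilon$, we obtain
\begin{equation}
z(\mathbf v)\le\phi+\frac t2+\Big(\frac12+\frac1{4t}\Big)\epsilon(\mathbf v).
\label{eq:classical}
\end{equation}

\subsection{Quantum spins}

We need random Bloch vectors that reproduce both the energy and the polarization of the ground state. Obtaining product states by measuring a random subset of qubits is an idea of Brand\~ao and Harrow \cite{BH}; see also Ref.~\cite{Bergamaschi}. We derive the version needed here directly.

Treat each qubit independently. With probability $1-p$, leave it alone and set $\mathbf y_j=0$. With probability $p/3$ for each axis $\alpha=x,y,z$, measure the Pauli operator $\hat\sigma_j^\alpha$ and set $\mathbf y_j=\pm(3/p)\mathbf e_\alpha$ according to the outcome. Let $\av{\cdot}_R$ be the expectation in the state left after the full record $R$, let $\mathbb E$ average over records, and put $\mathbf v_j=\av{\bsig_j}_R$. We choose $p=3\kappa^2/2$.

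In the Heisenberg picture, this procedure maps $\bsig_j\mapsto\eta\bsig_j$ and $\mathbf y_j\mapsto\bsig_j$, where $\eta=1-2p/3=1-\kappa^2$. Products over distinct sites map to the corresponding products. With $\hat{\boldsymbol\xi}_j=\bsig_j-\eta\mathbf y_j$ and $j\ne l$, it follows that
\begin{equation}
\mathbb E\,z(\mathbf v)=\eta\mu,\qquad
\mathbb E\av{\bsig_j\cdot\bsig_l}_R=\eta^2\av{\bsig_j\cdot\bsig_l},\qquad
\mathbb E\av{\hat{\boldsymbol\xi}_j\cdot\hat{\boldsymbol\xi}_l}_R=0 .
\end{equation}
A measured site has $\mathbf y_j\cdot\mathbf v_j=3/p$, so $\mathbb E\av{\hat{\boldsymbol\xi}_j^2}_R=3-6\eta+9\eta^2/p\le9/p$.

Given $R$, the variance of $\sum_{j\sim i}\bsig_j$, summed over components, is at most its mean square deviation from the number-valued vector $\eta\sum_{j\sim i}\mathbf y_j$. The average of this variance is therefore at most $9k_i/p$. The variance of $\bsig_i$ is at most $3$. By the Cauchy--Schwarz inequality,
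\begin{equation}
\Big|\mathbb E\sum_{j\sim i}\big(\av{\bsig_i\cdot\bsig_j}_R-\mathbf v_i\cdot\mathbf v_j\big)\Big|\le\sqrt{27k_i/p}.
\end{equation}
Sum over $i$, and use $\sum_i\sqrt{k_i}\le K/\sqrt{\bar k}$ and $4E_0/N_e\le-(1-2\phi)$. This gives
\begin{equation}
\mathbb E\,\epsilon(\mathbf v)\le(1-\eta^2)(1-2\phi)+\sqrt{\frac{27}{p\bar k}}\le(2+\sqrt{18})\kappa^2<7\kappa^2 .
\end{equation}
Averaging Eq.~\eqref{eq:classical} with $t=2\kappa$ yields $\eta\mu\le\phi+2\kappa+\frac72\kappa^2$. Finally, $(1-\eta)\mu\le\kappa^2/2$, so $\mu\le\phi+2\kappa+4\kappa^2\le\phi+3\kappa$. This completes the proof of (I).

\section{Exact solution for the regular graphs}

\subsection{Construction}

Each block has $n_x=\ell(a-1)$ outgoing bonds, and $n_x\ge2$ when $k\ge4$. In that case, arrange $n\,n_x$ mutually nonadjacent \emph{connector} sites on a circle. Take $k$ layers of $n$ blocks each. For each layer, divide the circle into $n$ arcs of $n_x$ consecutive connectors, and attach one block to each arc, with one bond per connector. Use the same arcs in all layers but one, where they are shifted by one step. The resulting graph is connected and $k$-regular.

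Deleting the clique bonds leaves a connected bipartite graph $G_0$. Its sublattice $A$ consists of the outer sites, and $B$ consists of the cores and connectors. Their sizes are
\begin{equation}
N_A=nk^2,\qquad N_B=nkb+n\,n_x=n[k^2-ra(a-1)].
\end{equation}

For $k=3$, start from any connected cubic graph on $2n$ nodes, and assign these nodes to $A$. Insert a connector in the middle of each of its $3n$ bonds, and attach one block to each connector. Then $N_A=11n$ and $N_B=9n$.

In all cases, $(N_A-N_B)/N$ is the value in Eq.~\eqref{eq:regular}. It remains to show that the clique bonds do not change the ground multiplet.

\subsection{Ground state}

As in the diamond chain \cite{Takano}, composite spins are conserved. In every block these include the spin $s$ of each clique and the magnitude $T$ of the sum $\hat{\mathbf T}$ of all $ra$ clique-site spins. We claim that every ground state has $T=\tau:=ra/2$ in every block.

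Take a ground state in which all these quantum numbers are definite, and single out one block. Dropping a fixed constant, its clique energy is $C=\frac12\sum s(s+1)$. Let $C_{\max}$ be the value at $s=a/2$, and put $\Delta=C_{\max}-C$ and $d=\tau-T$. Lowering a clique spin from $s$ to $s-1$ saves an energy $s\le a/2$. Since $T\le\sum s$, at most $d$ such steps have been taken, so
\begin{equation}
\Delta\le da/2 .
\label{eq:saving}
\end{equation}

Let $W=-\av{\hat{\mathbf T}\cdot\bS_{\rm core}}$, and let $E'$ be the ground energy of the graph with this block removed. The $k$ bonds at a linker have total energy at least $-(k+2)/4$ \cite{Anderson}. Hence $E_0\ge C-W-\ell(k+2)/4+E'$. We compare this with two trial states.

For the first, give the outer sites spin $k/2$ and the core spin $b/2$, and couple them to spin $(k-b)/2$. Take the uniform mixture over this multiplet, and put the rest of the graph in its own ground state. The outgoing bonds average to zero, so $E_0\le C_{\max}-b(k+2)/4+E'$. Thus
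\begin{equation}
W+\Delta\ge(b-\ell)(k+2)/4 .
\label{eq:trial1}
\end{equation}
This settles the case $(r,a)=(1,2)$. There $b-\ell=1$, and $T=0$ would give $W=0$ and $\Delta=1$, which contradicts Eq.~\eqref{eq:trial1} for $k\ge3$.

For $r=2$, we apply the optimal cloning map \cite{Cloning} to the clique sites of the ground state. Explicitly, discard their multiplicity labels and embed the spin $T$ as the lowest multiplet of $\tau\otimes d$. Then discard the spin $d$, and store the spin $\tau$ in the fully symmetric subspace of the clique sites. By the projection theorem, the spin-$\tau$ vector restricted to the embedded multiplet equals $\hat{\mathbf T}$ times
\begin{equation}
\frac{T(T+1)+\tau(\tau+1)-d(d+1)}{2T(T+1)}=\frac{\tau+1}{T+1}.
\end{equation}
So $W$ is multiplied by $(\tau+1)/(T+1)$. This also holds for $T=0$, where $W$ vanishes before and after the map. The clique energy rises by $\Delta$, and all other terms are unchanged. Since the energy cannot fall, $(T+1)\Delta\ge dW$. Adding $d\Delta$ to both sides and using Eq.~\eqref{eq:trial1},
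\begin{equation}
(\tau+1)\Delta\ge d\,(b-\ell)(k+2)/4 .
\end{equation}
For $r=2$ we have $b-\ell=a+1=\tau+1$, so $\Delta\ge d(k+2)/4$. As $k+2>2a$, Eq.~\eqref{eq:saving} forces $d=0$, proving the claim.

On the subspace with $T=\tau$ in all blocks, $\hat H$ equals the Hamiltonian of $G_0$ plus a constant. By the Lieb--Mattis theorem \cite{LM}, $G_0$ has a unique ground multiplet, of spin $(N_A-N_B)/2$, whose top member has positive amplitudes after the Marshall sign transformation. A permutation of the clique sites of a block is a symmetry of $G_0$ that preserves the sublattices, so it leaves this multiplet invariant state by state. The multiplet therefore lies in the subspace $T=\tau$, and it is the unique ground multiplet of $\hat H$. This proves Eq.~\eqref{eq:regular}.

\section{Networks with prescribed degrees}

We prove (II). It suffices to treat $0<\phi_0<\frac12$ and $0\le m_0\le1-2h[(1-\nu)/2]$, for a fixed $\nu$ with $0<\nu<\min\{\phi_0,1-2\phi_0\}$. Because $h$ has slope at most $2$, the remaining cases follow by letting $\phi_0$ and $\nu$ approach their limiting values slowly enough. Implied constants below may depend on $\phi_0$, $\nu$, and $c$. Note that $k_{\max}^3=o(N)$ and $N=o(K)$.

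\subsection{Construction}

\emph{Sides.} The minimizer of Eq.~\eqref{eq:h} at $u=(1-\nu)/2$ can be chosen constant on each degree class. A suitable convex combination of it with $x_i\equiv\frac12$ has mean $(1-m_0)/2$ and holds a share of bond ends between $(1-\nu)/2$ and $\frac12$. Rounding within each degree class gives a set $B$, with complement $A$, such that $(|A|-|B|)/N=m_0+o(1)$. The shares of bond ends held by the two sides satisfy $|\alpha_X-\frac12|\le\nu/2+o(1)$ for $X=A,B$. Define
\begin{equation}
g=\frac{1-\phi_0}{2},\qquad \theta_X=1-\frac{g}{\alpha_X}.
\end{equation}
By the choice of $\nu$, each $\alpha_X$ stays in a compact subset of $(g,2g)$. Hence each $\theta_X$ stays in a compact subset of $(0,\frac12)$.

\emph{Cliques.} Divide the nodes of degree $k$ on side $X$ into groups of size $\lceil\theta_Xk\rceil$ and at most one smaller group. Join each group into a clique. Let $b_i$ be the number of unused bond ends at node $i$. The smaller groups hold at most $2k_{\max}^3$ bond ends in total, so
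\begin{equation}
\sum_X\sum_{i\in X}\big|b_i-(1-\theta_X)k_i\big|=O(N).
\label{eq:b}
\end{equation}
Each side thus has $gK+O(N)$ unused ends. The two totals have the same parity because $K$ is even. We equalize them by deleting $O(N)$ clique bonds on the side with fewer unused ends, which has of order $K$ such bonds. Each side now has $M=gK+O(N)$ unused ends, Eq.~\eqref{eq:b} still holds, and $b_i\ge k_i/2$.

\emph{Cross bonds.} Match the unused ends of $A$ to those of $B$ uniformly at random. For fixed signs $\sigma_i=\pm1$, the sum $F=\sum\sigma_i\sigma_j$ over cross bonds has mean $M^{-1}(\sum_Ab_i\sigma_i)(\sum_Bb_j\sigma_j)$. Exchanging two partners changes $F$ by at most $4$. Revealing the partners one at a time, Azuma's inequality bounds the probability of a deviation above $t$ by $2e^{-t^2/32M}$. Take $t=8\sqrt{MN}$ and sum over the $2^N$ sign patterns. With probability at least $1-e^{-N}$, every pattern then deviates by at most $8\sqrt{MN}$.

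McKay's formula \cite{McKay} states that, for $\max_i b_i=o(M^{1/4})$, the matching has no repeated bond with probability
\begin{equation}
\exp\Big[-\frac{\sum_Ab_i(b_i-1)\,\sum_Bb_j(b_j-1)}{2M^2}+o(1)\Big].
\end{equation}
For large $N$ this is at least $e^{-k_{\max}^2}>e^{-N}$, so some matching has both properties. Fix one. Each Cartesian part of the cross-bond Hamiltonian is diagonal in a product basis, so in operator norm
\begin{equation}
\Big\|\hat H_{\rm cross}-\frac1M\Big(\sum_{i\in A}b_i\bS_i\Big)\cdot\Big(\sum_{j\in B}b_j\bS_j\Big)\Big\|\le6\sqrt{MN}=o(K).
\label{eq:cross}
\end{equation}

\emph{Connectedness.} Since all $b_i\ge2$, every component contains a cross bond that lies on a cycle. Take such bonds $(i,j)$ and $(i',j')$ in different components, with $i,i'\in A$, and replace them by $(i,j')$ and $(i',j)$. This merges the two components, preserves all degrees, and keeps the graph simple. Fewer than $N$ such steps make the graph connected, and they change $\hat H$ by $O(N)$ in norm.

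\subsection{Ground state}

For a group $C$ of nodes of degree $k_C$ on side $X$, let $\hat{\mathbf s}_C=|C|^{-1}\sum_{i\in C}\bS_i$ and $\pi_C=|C|k_C/(\alpha_XK)$. The weights $\pi_C$ sum to one on each side. Define
\begin{equation}
\hat{\mathbf n}_X=\sum_{C\subset X}\pi_C\hat{\mathbf s}_C,\qquad
\hat Q_X=\sum_{C\subset X}\pi_C\hat{\mathbf s}_C^2,\qquad
\hat V_X=\hat Q_X-\hat{\mathbf n}_X^2=\sum_{C\subset X}\pi_C(\hat{\mathbf s}_C-\hat{\mathbf n}_X)^2\ge0 .
\end{equation}
We have $\hat{\mathbf s}_C^2\le\frac14+\frac1{2|C|}$. The full groups have diverging size and the smaller ones have total weight $o(1)$, so $\hat Q_X\le\frac14+o(1)$.

By Eqs.~\eqref{eq:b} and \eqref{eq:cross}, the cross bonds contribute $gK\,\hat{\mathbf n}_A\cdot\hat{\mathbf n}_B+o(K)$ to $\hat H$. A clique contributes $\frac12|C|^2\hat{\mathbf s}_C^2-\frac38|C|$, and a full group has $|C|^2=(\alpha_X-g)K\pi_C+O(|C|)$. The smaller groups and the deleted bonds cause errors of $O(N)$. Using $\sum_X(2g-\alpha_X)=1-2\phi_0$, we find, up to $o(1)$ in norm,
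\begin{align}
\frac{\hat H}{N_e}&=2g\,\hat{\mathbf n}_A\cdot\hat{\mathbf n}_B+\sum_X(\alpha_X-g)\hat Q_X\nonumber\\
&=-\frac{1-2\phi_0}{4}+g\big[(\hat{\mathbf n}_A+\hat{\mathbf n}_B)^2+\hat V_A+\hat V_B\big]+\sum_X(2g-\alpha_X)\Big(\frac14-\hat Q_X\Big).
\label{eq:squares}
\end{align}
Every operator after the constant is nonnegative up to $o(1)$, and its coefficient is bounded away from zero.

The clique bonds make up a fraction $\sum_X\theta_X\alpha_X+o(1)=\phi_0+o(1)$ of all bonds. The state with $A$ up and $B$ down therefore has energy $-(1-2\phi_0)/4+o(1)$ per bond. Together with Eq.~\eqref{eq:squares}, this gives $\phi\to\phi_0$, and then $\phi\le f\le\phi_0+o(1)$ gives $f\to\phi_0$. It also shows that every ground state has
\begin{equation}
\av{(\hat{\mathbf n}_A+\hat{\mathbf n}_B)^2}\to0,\qquad \av{\hat V_X}\to0,\qquad \av{\hat{\mathbf n}_X^2}=\av{\hat Q_X-\hat V_X}\to\frac14 .
\label{eq:order}
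\end{equation}

Finally, write $\|\hat{\mathbf Y}\|_\psi=\av{\hat{\mathbf Y}^2}^{1/2}$ for a Hermitian vector operator $\hat{\mathbf Y}$. This seminorm obeys the triangle inequality. Since $|C|/N\le\pi_C/c$,
\begin{equation}
\Big\|\frac{\bS_{\rm total}}{N}-\frac{|A|}{N}\hat{\mathbf n}_A-\frac{|B|}{N}\hat{\mathbf n}_B\Big\|_\psi
\le\frac1c\sum_X\sum_{C\subset X}\pi_C\|\hat{\mathbf s}_C-\hat{\mathbf n}_X\|_\psi
\le\frac1c\sum_X\av{\hat V_X}^{1/2}\to0 .
\end{equation}
With Eq.~\eqref{eq:order}, this yields $\sqrt{\St(\St+1)}/N=m_0/2+o(1)$. Hence $m-m_0\to0$, which completes the proof of (II).

\end{document}
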